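\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fro}{\mathrm{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PSNR}{\mathrm{PSNR}}
\newcommand{\Res}{\mathrm{Res}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Shr}{Shr}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Adaptive Signal Denoising with Optimal Risk in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
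\maketitle

\begin{abstract}
We study the denoising of a discrete-time signal that is well estimated by an unknown time-invariant filter of length $O(n)$ and norm $\rho/\sqrt n$. Ostrovskii and Harchaoui showed that adaptive convolution-type estimators reach statistical accuracy after $\tilde O(\PSNR+1)$ first-order iterations, where $\PSNR$ is the peak signal-to-noise ratio in the Fourier domain. We remove the dependence on $\PSNR$ and improve the risk as well. Our estimator is computed in $O(n\log^3 n)$ arithmetic operations for every signal and noise level. Its pointwise error is $O(\sigma\rho^2\sqrt{\log n/n})$, against the earlier $O(\sigma\rho^4\sqrt{\log n/n})$. This matches the known lower bound and answers a question of Juditsky and Nemirovski. Its $\ell_2$-error is minimax optimal up to a constant factor, with no assumption that the signal lies near a low-dimensional subspace.
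\end{abstract}

\section{Introduction}
\label{sec:intro}

A complex signal $(x_t)$ is observed in noise of known level $\sigma>0$:
\begin{equation}
\label{eq:obs}
y_t=x_t+\sigma\zeta_t,\qquad t=-n,\dots,n.
\end{equation}
The real and imaginary parts of the $\zeta_t$ are independent standard Gaussian variables. We take $n\ge2$ and write $N=2n+1$.

Convolution-type estimators have the form $[\phi*y]_t=\sum_k\phi_ky_{t-k}$, where the filter $\phi$ is supported on an interval $K$ of integers. Such an estimate can be compared with the data on the set
\[
D=\{t\in[-n,n]:\ t-K\subseteq[-n,n]\}.
\]
In the approach of \cite{JN09,HJNO15,OHJN16}, the only prior information is that a good filter exists. Namely, for some $\rho\ge1$ there is an unknown deterministic \emph{oracle} $\phi^o$, supported on $K$, such that
\begin{equation}
\label{eq:A}
\|\phi^o\|_2\le\frac{\rho}{\sqrt N},\qquad
|x_t-[\phi^o*x]_t|\le\frac{\sigma\rho}{\sqrt N}\quad\text{for } t\in D.
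\tag{A}
\end{equation}
Up to constants, this says that $\phi^o*y$ has root mean square error $\sigma\rho/\sqrt N$ at each point. The main examples are signals in a low-dimensional shift-invariant subspace $\cS$ of the space of two-sided sequences, such as sums of sinusoids with arbitrary frequencies.

Ostrovskii and Harchaoui \cite{OH18} take $K=[0,\lfloor n/2\rfloor]$ and $r=2\rho^2$. They study filters $\varphi$ on $[0,n]$ that minimize a residual under an $\ell_1$-constraint or penalty in the Fourier domain. With $\lambda=\log(eN/\delta)$, their Theorems 4.3 and 4.4 give the following bounds with probability $1-\delta$, the second one for $x\in\cS$:
\begin{equation}
\label{eq:old}
|x_n-[\varphi*y]_n|\le C\sigma r^2\sqrt{\lambda/n},\qquad
\|x-\varphi*y\|_{[0,n]}\le C\sigma\big(r\sqrt\lambda+\sqrt{\dim\cS}\big).
\end{equation}
Here $\|\cdot\|_{[0,n]}$ is the unnormalized $\ell_2$-norm on $[0,n]$. Their main conclusion is that these bounds are attained after $\tilde O(\PSNR+1)$ iterations of cost $O(n\log n)$, where $\sigma\cdot\PSNR$ is the largest modulus of a unitary Fourier coefficient of $x$.

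This leaves a computational and a statistical gap. First, $\PSNR$ is unbounded, and it is already of order $\sqrt n$ for one sinusoid of amplitude $\sigma$. Second, the pointwise bound has order $\rho^4$, whereas the lower bound of \cite[Theorem~2]{HJNO15} has order $\rho^2$. Juditsky and Nemirovski \cite[Section~3.1]{JN09} asked whether the extra factor can be removed. Later improvements \cite{HJNO18,Ost24} require the signal to be in or near a shift-invariant subspace. Our main result closes both gaps.

\begin{theorem}
\label{th:main}
Assume \eqref{eq:A} with $K=[0,m]$, and let $r=2\rho^2$ and $\lambda=\log(eN/\delta)$. In each case below, a randomized algorithm that does not know $\rho$ or $\cS$ computes, in $O(n\log^3n)$ arithmetic operations, a filter $\varphi$ on $[0,n]$ satisfying the stated bound with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] If $m\le n/2$, then $|x_n-[\varphi*y]_n|\le C\sigma r\sqrt{\lambda/n}$.
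\item[(ii)] If $m\le n/2$ and $x\in\cS$, then $\|x-\varphi*y\|_{[0,n]}\le C\sigma(\sqrt{r\lambda}+\sqrt{\dim\cS})$.
\item[(iii)] If $m\le n/3$, then $\|x-\varphi*y\|_{[0,n]}\le C\sigma\sqrt{r\lambda}$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) halve the exponent of $r$ in \eqref{eq:old} under the same hypotheses. Part (iii) dispenses with the subspace. The same algorithm estimates any solution of an unknown linear recurrence of order $s$, on the central half of the sample, with the minimax squared error $O(\sigma^2(s\log(en/s)+\log(1/\delta)))$. The best previous bound known to us, due to Ostrovskii \cite{Ost24}, is $O(\sigma^2(s\log(en)+\log(1/\delta))\log^2(es))$.

The proof has three ingredients.
\begin{itemize}
\item[-] \emph{A different objective.} We soft-threshold the Fourier coefficients of the residual and penalize the $\ell_2$-norm of the filter. Any two filters with small objective value then produce nearly the same estimate.
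\item[-] \emph{Exact elimination of the filter.} Minimizing over the filter is a Toeplitz ridge regression. The problem that remains has a smoothness constant independent of the data.
\item[-] \emph{A multiscale starting point.} Ridge regressions at $O(\log n)$ scales give an estimate whose error is within a factor $O(\log n)$ of the target. From there, $O(\log n)$ first-order iterations suffice.
\end{itemize}
Several devices are borrowed. Commuting two filters in the error analysis, and convolving a filter with itself, both come from \cite{JN09}; here the autoconvolution is applied to the estimated filter rather than to the oracle. Shrinking the singular values of a Toeplitz data matrix is classical \cite{TK82,Cad88}. So is splitting a Gaussian sample by adding and subtracting noise \cite{Nem00}.

\paragraph{Outline.}
Section~\ref{sec:tools} recalls two algorithmic tools, and Section~\ref{sec:impl} describes the algorithm. Section~\ref{sec:theory} states the guarantees, derives Theorem~\ref{th:main}, and discusses optimality, higher dimensions and the programs of \cite{OH18}. Background facts and proofs are in the appendices.

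\paragraph{Notation.}
Intervals are intervals of integers, and $C$ denotes absolute constants. We write $\C(K)$ for the sequences supported on $K$, and $\|f\|_A^2=\sum_{t\in A}|f_t|^2$. The Fourier transform is $\cF f(\omega)=\sum_tf_te^{i\omega t}$. The norms $\|\cF f\|_q$ and the measure $\mes$ refer to the uniform probability on $[0,2\pi)$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\Fro$ the Frobenius norm. For $A\subseteq D$, the Toeplitz matrix $T_A(f)=(f_{t-k})_{t\in A,\,k\in K}$ maps $\phi$ to the restriction of $\phi*f$ to $A$. It satisfies
\begin{equation}
\label{eq:toep}
\|T_A(f)\|\le\|\cF f\|_\infty,\qquad \|T_A(f)\|_\Fro\le\sqrt N\,\|f\|_{A-K}.
\end{equation}
Complexity is counted in exact arithmetic, with square roots, comparisons, roots of unity and Gaussian samples at unit cost.

\paragraph{Estimator.}
Fix an interval $I$ on which $x$ is to be estimated, and an interval $J$ with
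\[
I\cup(I-K)\subseteq J\subseteq D.
\]
Fix a parameter $\lambda\ge1$, and set $\tau=2\sigma\sqrt{N\lambda}$, $M=2N$ and $\omega_j=2\pi j/M$ for $0\le j<M$. Define an isometry $U:\C^J\to\C^{2M}$ and a box $\cB\subset\C^{2M}$ by
\[
Uv=\frac1{\sqrt M}\Big[\big(\cF(v\one_I)(\omega_j)\big)_j\,;\ \big(\cF(v\one_{J\setminus I})(\omega_j)\big)_j\Big],
\qquad
\cB=\Big\{\alpha:\|\alpha\|_\infty\le\frac{\tau}{\sqrt M}\Big\}.
\]
The \emph{Penalized Soft-Fit} problem is
\begin{equation}
\label{eq:P}
\min_{\phi\in\C(K)}\Big\{P(\phi):=\dist^2\big(U[y-\phi*y],\cB\big)+\tau^2\|\phi\|_2^2\Big\},
\tag{Pen-SF}
\end{equation}
where the distance is Euclidean. A filter is \emph{$\varepsilon$-accurate} if $P(\phi)\le\min P+\varepsilon$. We use $\phi*y$ for the $\ell_2$-loss and $\phi*\phi*y$ for the pointwise loss.

\section{Tools from Optimization and Linear Algebra}
\label{sec:tools}

\subsection{Fast Gradient Method}

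Algorithm~\ref{alg:fgm} is a standard version of Nesterov's method \cite{Nes83,Tse08}. We need its guarantee relative to an arbitrary feasible point, and recall the proof in Appendix~\ref{app:back}.

\begin{algorithm}[ht]
\caption{Fast Gradient Method on $\cB$}
\label{alg:fgm}
\begin{algorithmic}
\STATE Given $\alpha_0\in\cB$, set $w_0=\alpha_0$ and $\gamma_0=1$.
\FOR{$t=0,1,\dots,T-1$}
\STATE $w_{t+1}=\Proj_\cB\big(w_t-\frac1{2\gamma_t}\nabla Q((1-\gamma_t)\alpha_t+\gamma_tw_t)\big)$
\STATE $\alpha_{t+1}=(1-\gamma_t)\alpha_t+\gamma_tw_{t+1}$
\STATE $\gamma_{t+1}=$ the positive root of $\gamma^2=(1-\gamma)\gamma_t^2$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{th:fgm}
If $Q$ is convex with $2$-Lipschitz gradient and $T\ge1$, then for every $\alpha\in\cB$,
\[
Q(\alpha_T)\le Q(\alpha)+4\|\alpha_0-\alpha\|_2^2/(T+1)^2.
\]
\end{theorem}

\subsection{Toeplitz-Like Systems}

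Let $\Delta$ denote the lower shift matrix of the appropriate size.

\begin{theorem}[{\cite{Mor80,BA80}; see \cite[Chapter~5]{Pan01}}]
\label{th:mba}
Let $A$ be a positive definite matrix of order at most $N$, given through an expression of $A-\Delta A\Delta^\top$ as a sum of $O(1)$ outer products. After $O(N\log^2N)$ operations, every product of $A^{-1}$ with a vector can be computed in $O(N\log N)$ operations.
\end{theorem}

The hypothesis holds when $A$ is a sum of $O(1)$ products of $O(1)$ rectangular Toeplitz matrices with dimensions at most $N$. Indeed, the map $B\mapsto\Delta B-B\Delta$ obeys the Leibniz rule, and sends a Toeplitz matrix to a matrix supported on one row and one column. Moreover, $A-\Delta A\Delta^\top=(A\Delta-\Delta A)\Delta^\top+Ae_0e_0^\top$, where $e_0$ is the first basis vector. The outer products are thus obtained by $O(1)$ Fast Fourier Transforms.

\section{Algorithmic Implementation}
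\label{sec:impl}

\paragraph{Problem Reformulation.}
Write the distance in \eqref{eq:P} as a minimum over $\alpha\in\cB$, and minimize first over the filter. With $Y=T_J(y)$, and $y$ restricted to $J$, this gives
\begin{align*}
Q(\alpha)&:=\min_{\phi}\big\{\|U(y-Y\phi)-\alpha\|_2^2+\tau^2\|\phi\|_2^2\big\}\\
&\phantom{:}=(Uy-\alpha)^\HH\big(\Id+\tau^{-2}UYY^\HH U^\HH\big)^{-1}(Uy-\alpha).
\end{align*}
Hence $Q$ is convex with $2$-Lipschitz gradient, whatever the size of $y$. The inner minimizer and the gradient are
\[
\phi(\alpha)=(Y^\HH Y+\tau^2\Id)^{-1}Y^\HH(y-U^\HH\alpha),\qquad
\nabla Q(\alpha)=2\big(\alpha-U(y-Y\phi(\alpha))\big).
\]
Clearly $P(\phi(\alpha))\le Q(\alpha)$ for $\alpha\in\cB$.

\paragraph{Computation of the Starting Point.}
The variable $\alpha$ stands for the transformed noise. A start at zero would be at distance about $\sigma\sqrt N$ from it, so we first build a pilot estimate of $x$.

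Draw an independent copy $\eta$ of $\zeta$, and put $y'=y+\sigma\eta$ and $y''=y-\sigma\eta$. These are independent observations of $x$ with noise level $\sqrt2\sigma$. Let $H=T_D(y')$, $H_J=T_J(y')$ and $p=\lceil\log_2N\rceil$. For $0\le k\le p$, define
\[
G_k=H^\HH H+4^k\tau^2\Id,\qquad W_k=4^k\tau^2G_k^{-1},\qquad L_k=G_k^{-1}H^\HH.
\]
The resolvent identity gives $L_k-L_{k+1}=3W_kL_{k+1}$. Thus ridge regression splits into scales:
\begin{equation}
\label{eq:scales}
L_0=L_p+3\sum_{k=0}^{p-1}W_kL_{k+1}.
\end{equation}
We denoise each scale with the singular value shrinkage
\[
\Shr(B)=B\,\beta\big(\Id-36\tau^2(B^\HH B+36\tau^2\Id)^{-1}\big),\qquad
\beta(u)=\sum_{j=p}^{2p}\binom{2p}{j}u^j(1-u)^{2p-j}.
\]
The pilot estimate on $J$ is
\begin{equation}
\label{eq:pilot}
\tilde x=\Gamma\,[y'']_D,\qquad \Gamma=H_JL_p+3\sum_{k=0}^{p-1}\Shr(H_JW_k)L_{k+1}.
\end{equation}

\begin{algorithm}[ht]
\caption{Adaptive Denoising}
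\label{alg:main}
\begin{algorithmic}
\STATE Compute $\tilde x$ by \eqref{eq:pilot}.
\STATE Run $T=p$ iterations of Algorithm~\ref{alg:fgm} from $\alpha_0=\Proj_\cB(U[y-\tilde x])$.
\STATE Return $\tilde\phi=\phi(\alpha_T)$.
\end{algorithmic}
\end{algorithm}

\paragraph{Cost.}
For $B=H_JW_k$ one has
\[
(B^\HH B+36\tau^2\Id)^{-1}=W_k^{-1}\big(H_J^\HH H_J+36\tau^2W_k^{-2}\big)^{-1}W_k^{-1},
\qquad W_k^{-1}=\Id+\frac{H^\HH H}{4^k\tau^2}.
\]
Theorem~\ref{th:mba} applies to $H_J^\HH H_J+36\tau^2W_k^{-2}$, to $G_k$ and to $Y^\HH Y+\tau^2\Id$. These $O(p)$ inversions cost $O(N\log^3N)$ in total. By Horner's rule, applying one matrix $\Shr(H_JW_k)$ to a vector then costs $O(pN\log N)$. One iteration of Algorithm~\ref{alg:fgm} costs $O(N\log N)$. So Algorithm~\ref{alg:main} performs $O(N\log^3N)$ operations on every input.

\section{Theoretical Analysis}
\label{sec:theory}

Proofs not given here are in Appendix~\ref{app:proofs}. Throughout, we assume \eqref{eq:A}, fix $\delta\in(0,1)$, and require
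\begin{equation}
\label{eq:lambda}
\lambda\ge\max\{1,\log(N/\rho^2)\}.
\end{equation}
The bounds are expressed through
\[
R=\rho\sqrt\lambda+\kappa\sqrt{\log(e/\delta)},\qquad \kappa=1+\|\cF\phi^o\|_\infty\le2\rho.
\]
The choice $\lambda=\log(eN/\delta)$ satisfies \eqref{eq:lambda} for every $\rho$ and gives $R\le3\rho\sqrt\lambda$.

\subsection{Bounds on Absolute Accuracy}

The benchmark for the objective value is
\[
E_o=\dist(\sigma U\zeta,\cB)+\|x-\phi^o*y\|_D+\tau\|\phi^o\|_2.
\]

\begin{prop}
\label{pr:abs}
One has $P(\phi^o)\le E_o^2$, and $E_o\le C\sigma R$ with probability at least $1-\delta$. For any $\tilde x\in\C^J$, Algorithm~\ref{alg:fgm} started from $\Proj_\cB(U[y-\tilde x])$ satisfies
\[
P(\phi(\alpha_T))\le E_o^2+\frac{4\|x-\tilde x\|_J^2}{(T+1)^2}.
\]
\end{prop}

The pilot \eqref{eq:pilot} is accurate in either of two situations. One asks for a margin of observations around $J$, and the other for a subspace.

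\begin{prop}
\label{pr:pilot}
Suppose that one of the following holds, and define $\bar R$ accordingly:
\begin{enumerate}
\item[(a)] $J-K\subseteq D$, and $\bar R=R$;
\item[(b)] $x$ lies in a shift-invariant subspace of dimension $s$, and $\bar R=R+\sqrt s$.
\end{enumerate}
Then $\|x-\tilde x\|_J\le Cp\,\sigma\bar R$ with probability at least $1-\delta$.
\end{prop}

\subsection{Statistical Accuracy and Complexity Bounds}

The statistical analysis rests on a deterministic inequality that involves neither the signal nor the noise.

\begin{prop}
\label{pr:stab}
For every $y$ and all $\phi,\phi'\in\C(K)$,
\[
\|\phi*y-\phi'*y\|_I^2\le C\max\{P(\phi),P(\phi')\}.
\]
\end{prop}

\begin{theorem}
\label{th:stat}
With probability at least $1-\delta$, the following holds for all $\bar R\ge R$ and all $\sigma^2\bar R^2$-accurate solutions $\phi$ of \eqref{eq:P}. One has $P(\phi)\le C\sigma^2\bar R^2$ and
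\begin{equation}
\label{eq:l2}
\|x-\phi*y\|_I\le C\sigma\bar R.
\end{equation}
Moreover, at every $t$ with $t-K\subseteq I$,
\begin{equation}
\label{eq:point}
|x_t-[\phi*\phi*y]_t|\le|x_t-[\phi^o*x]_t|+\frac{C\sigma\bar R^2}{\sqrt{N\lambda}}.
\end{equation}
\end{theorem}

The point $t$ in \eqref{eq:point} may lie outside $[-n,n]$, so the theorem also covers prediction.

\paragraph{Complexity Bound.}
Apply Propositions~\ref{pr:abs} and~\ref{pr:pilot} with $T=p$ and confidence parameter $\delta/3$, which changes $R$ by a constant factor. Together with Theorem~\ref{th:stat} and the operation count of Section~\ref{sec:impl}, they give the following.

\begin{theorem}
\label{th:fast}
Algorithm~\ref{alg:main} makes $\lceil\log_2N\rceil$ first-order iterations and $O(N\log^3N)$ arithmetic operations in all. In either case of Proposition~\ref{pr:pilot}, with probability at least $1-\delta$, its output satisfies $P(\tilde\phi)\le C\sigma^2\bar R^2$ as well as \eqref{eq:l2} and \eqref{eq:point}.
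\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Here $D=[-n+m,n]$ and $R\le3\rho\sqrt\lambda$. For (i), take $I=[n-m,n]$ and $J=[n-2m,n]$. Case (a) holds since $4m\le2n$. Apply \eqref{eq:point} at $t=n$, with $\varphi=\tilde\phi*\tilde\phi$.

For (ii) and (iii), take $I=[0,n]$, $J=[-m,n]$ and $\varphi=\tilde\phi$, and apply \eqref{eq:l2}. Case (b) holds in (ii), and case (a) holds in (iii) since $3m\le n$.
\end{proof}

\begin{corollary}
\label{cor:sis}
Let $x$ lie in an unknown shift-invariant subspace of dimension $1\le s\le n/6$. Let $I$ be the set of integers with $|t|\le n/2$. In $O(n\log^3n)$ operations one can compute a filter $\tilde\phi$ such that, with probability at least $1-\delta$,
\[
\|x-\tilde\phi*y\|_I^2\le C\sigma^2\big(s\log(en/s)+\log(1/\delta)\big).
\]
\end{corollary}

\begin{proof}
Let $m=\lfloor n/6\rfloor$, $K=[-m,m]$ and $J=I-K$, so that case (a) holds. By \cite[Proposition~2.1]{Ost24}, since $s\le m+1$, there is $\phi^o\in\C(K)$ with $\phi^o*x=x$, $0\le\cF\phi^o\le1$ and $\|\cF\phi^o\|_1=s/(m+1)$. Then $\|\phi^o\|_2^2\le12s/N$, so \eqref{eq:A} holds with $\rho^2=12s$ and $\kappa\le2$. Apply Theorem~\ref{th:fast} with $\lambda=\log(eN/s)$.
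\end{proof}

\paragraph{Discussion: optimality.}
Fix a small $\delta$, and let $|K|$ and $|I|$ be of order $n$ with $|I|\ge|K|$. For $\rho^2\le N$, the choice $\lambda=\log(eN/\rho^2)$ gives the $\ell_2$-error $O(\sigma\rho\sqrt{\log(eN/\rho^2)})$. This is the minimax order under \eqref{eq:A} for all $N/|K|\le\rho^2\le N$. The pointwise error $O(\sigma\rho^2\sqrt{\log n/n})$ is the minimax order when $N/|K|\le\rho^2\le n^{1/2-c}$, for any fixed $c>0$. Corollary~\ref{cor:sis} is sharp in $s$, $n$ and $\delta$ jointly. The lower bounds are known, and are recalled in Appendix~\ref{app:back}.

In the remaining range $\rho\ge n^{1/4-o(1)}$, the better of our estimate and $y_t$ is within a factor $\sqrt{\log n}$ of the pointwise lower bound. We do not determine the sharp logarithm near $\rho=n^{1/4}$. The running time is within a factor $\log^3n$ of the size of the input. We have not analyzed rounding errors or tested the algorithm numerically.

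\paragraph{Discussion: higher dimensions.}
The question in \cite{JN09} was posed for signals on $\Z^d$ and two-sided filters. The statistical result holds in that setting, with the same windows.

\begin{prop}
\label{pr:dim}
Let $n=4m$, and let $y$ be observed on $[-n,n]^d$. Take $K=I=[-m,m]^d$, $J=D=[-3m,3m]^d$, $N=(2n+1)^d$ and $M=(4n+2)^d$. Let $U$ be the unitary Fourier transform on $(\Z/(4n+2)\Z)^d$, applied after zero-padding. Then Theorem~\ref{th:stat} holds with constants depending only on $d$. In particular, for $\lambda=\log(eN/\delta)$ the minimizer $\hat\phi$ of $P$ satisfies
\[
|x_0-[\hat\phi*\hat\phi*y]_0|\le C_d\,\sigma\rho^2\sqrt{\lambda/N}
\]
with probability at least $1-\delta$.
\end{prop}

Our running time bound is for $d=1$ only, as Theorem~\ref{th:mba} does not apply to multilevel Toeplitz matrices.

\paragraph{Discussion: the programs of Ostrovskii and Harchaoui.}
Let $F_n$ be the unitary Fourier transform on $[0,n]$, and $\Res_q(\varphi)=\|F_n[y-\varphi*y]\|_q$. The constrained estimators of \cite{OH18} minimize $\Res_\infty$ or $\frac12\Res_2^2$ over the filters $\varphi$ on $[0,n]$ with $\sqrt{n+1}\,\|F_n\varphi\|_1\le\bar r$. Their statistical accuracies are $\sigma\bar r$ and $\sigma^2\bar r^2$. Algorithm~\ref{alg:main} also solves both programs to these accuracies, up to logarithmic factors.

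\begin{prop}
\label{pr:old}
In the setting of Theorem~\ref{th:main}(ii), suppose that $\dim\cS\le r\lambda$. Let $\bar r=C_0r$ for a large enough absolute constant $C_0$. With probability at least $1-C\delta$, the filter $\tilde\phi*\tilde\phi$ is feasible. It is $O(\sigma\bar r\sqrt\lambda)$-accurate for the first program and $O(\sigma^2\bar r^2\lambda)$-accurate for the second.
\end{prop}

\appendix

\section{Background}
\label{app:back}

\paragraph{Two classical inequalities.}
By Gaussian concentration, a nonnegative $L$-Lipschitz function $f$ of $\zeta$ satisfies, with probability at least $1-\delta$,
\begin{equation}
\label{eq:conc}
f(\zeta)\le(\E f^2)^{1/2}+L\sqrt{2\log(1/\delta)}.
\end{equation}
Kolmogorov's weak-type theorem for the conjugate function \cite{Zyg02} implies that, for every finitely supported $q$, every interval $I$ and every $u>0$,
\begin{equation}
\label{eq:kolm}
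\mes\{|\cF(q\one_I)|>u\}\le C\|\cF q\|_1/u.
\end{equation}
Indeed, $\one_I$ is a difference of indicators of half-lines, and each of these acts as a modulated Riesz projection.

\paragraph{Lower bounds.}
Let $k=|K|$, and consider the signals $x_t=\sum_{j\in\Omega}c_je^{2\pi ijt/k}$, where $\Omega\subseteq\Z/k\Z$ has $s$ elements. The filter $\phi^o_t=k^{-1}\sum_{j\in\Omega}e^{2\pi ijt/k}$, $t\in K$, reproduces them exactly. So \eqref{eq:A} holds with $\rho^2=sN/k$, which is of order $s$ when $k$ is of order $n$.

Completing the sample to a whole number of periods can only help the statistician. The problem then becomes that of an $s$-sparse vector $(c_j)$ observed in white noise of level of order $\sigma/\sqrt n$. For the squared $\ell_2$-loss over one period, the minimax $(1-\delta)$-quantile has order $\sigma^2(s\log(en/s)+\log(1/\delta))$; see the discussion in \cite[Section~1]{Ost24}. Up to known phases, $x_t$ is the sum of the $c_j$. The minimax error for this sum has order $\sigma s\sqrt{\log(1+k/s^2)/n}$ \cite{CCT17}; see also \cite[Theorem~2]{HJNO15}.

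\paragraph{Proof of Theorem~\ref{th:fgm}.}
Let $l$ be the linearization of $Q$ at $(1-\gamma_t)\alpha_t+\gamma_tw_t$. By smoothness,
\[
Q(\alpha_{t+1})\le(1-\gamma_t)l(\alpha_t)+\gamma_t\big[l(w_{t+1})+\gamma_t\|w_{t+1}-w_t\|_2^2\big].
\]
The point $w_{t+1}$ minimizes the bracket over $\cB$. Hence the bracket is at most $l(\alpha)+\gamma_t\|\alpha-w_t\|_2^2-\gamma_t\|\alpha-w_{t+1}\|_2^2$. Since $l\le Q$,
\[
\frac{Q(\alpha_{t+1})-Q(\alpha)}{\gamma_t^2}\le\frac{1-\gamma_t}{\gamma_t^2}\big(Q(\alpha_t)-Q(\alpha)\big)+\|\alpha-w_t\|_2^2-\|\alpha-w_{t+1}\|_2^2.
\]
These inequalities telescope, because $\gamma_0=1$ and $(1-\gamma_t)/\gamma_t^2=1/\gamma_{t-1}^2$ for $t\ge1$. Finally, $1/\gamma_{t+1}\ge1/\gamma_t+1/2$, so $\gamma_{T-1}\le2/(T+1)$. \qed

\section{Technical Proofs}
\label{app:proofs}

\subsection{Proof of Proposition~\ref{pr:abs}}

Let $\xi=\sigma'\zeta\one_A$, with $A\subseteq[-n,n]$ and $\sigma'\le\sqrt2\sigma$. Then $|\cF\xi(\omega)|$ is stochastically dominated by $\sigma\sqrt{2N}|\zeta_0|$, and $\Pr\{|\zeta_0|>u\}=e^{-u^2/2}$. Therefore, for every $\omega$,
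\begin{equation}
\label{eq:tail}
\E\big(|\cF\xi(\omega)|-\tau\big)_+^2\le2\sigma^2N\int_0^\infty2u\,e^{-(\sqrt{2\lambda}+u)^2/2}\,du\le4\sigma^2Ne^{-\lambda}\le4\sigma^2\rho^2.
\end{equation}
So $\dist(\sigma U\zeta,\cB)$ has second moment at most $8\sigma^2\rho^2$, and it is $\sigma$-Lipschitz in $\zeta$. Next, $\|\phi^o*\zeta\|_D$ has second moment at most $2\rho^2$ and is $\kappa$-Lipschitz. Also $\|x-\phi^o*x\|_D\le\sigma\rho$ and $\tau\|\phi^o\|_2\le2\sigma\rho\sqrt\lambda$. Now \eqref{eq:conc} gives $E_o\le C\sigma R$ with probability at least $1-\delta$.

Let $\alpha^o=\Proj_\cB(\sigma U\zeta)$. Since $y-\phi^o*y=\sigma\zeta+(x-\phi^o*y)$, both $P(\phi^o)$ and $Q(\alpha^o)$ are at most
\[
\|U[y-\phi^o*y]-\alpha^o\|_2^2+\tau^2\|\phi^o\|_2^2\le E_o^2.
\]
The projection is nonexpansive, so $\|\alpha_0-\alpha^o\|_2\le\|x-\tilde x\|_J$. Apply Theorem~\ref{th:fgm} with $\alpha=\alpha^o$, and use $P(\phi(\alpha_T))\le Q(\alpha_T)$. \qed

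\subsection{Proof of Proposition~\ref{pr:stab}}

We first pass from the frequency grid to the whole circle.

\begin{lemma}
\label{lem:grid}
Let $f$ be supported on $[-n,n]$. Suppose that $M^{-1/2}(\cF f(\omega_j))_j=\alpha+\epsilon$, with $\|\alpha\|_\infty\le\tau/\sqrt M$ and $\|\epsilon\|_2\le E$. Then $f=a+b$ for finitely supported sequences with $\|\cF a\|_\infty\le2\tau$ and $\|b\|_2\le2E$.
\end{lemma}

\begin{proof}
Let $a^\circ_t=M^{-1/2}\sum_j\alpha_je^{-i\omega_jt}$, and define $b^\circ$ from $\epsilon$ in the same way. Then $a^\circ+b^\circ$ is the $M$-periodic extension of $f$. The sequence $\chi=N^{-1}\one_{[-2n,2n]}*\one_{[-n,n]}$ takes values in $[0,1]$, equals $1$ on $[-n,n]$, and vanishes outside $[-3n,3n]$. As $M=4n+2$, we have $f=\chi a^\circ+\chi b^\circ$.

The support of $\chi$ is shorter than two periods, so $\|\chi b^\circ\|_2^2\le2E^2$. The Cauchy--Schwarz inequality and Parseval's identity on the grid give
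\[
|\cF(\chi a^\circ)(\omega)|\le\frac\tau M\sum_j|\cF\chi(\omega-\omega_j)|\le\frac\tau N\sqrt{(4n+1)N}\le2\tau.
\]
Take $a=\chi a^\circ$ and $b=\chi b^\circ$.
\end{proof}

Let $E^2=\max\{P(\phi),P(\phi')\}$, so that $\|\phi\|_2,\|\phi'\|_2\le E/\tau$. Put
\[
v=(y-\phi*y)\one_J,\qquad v'=(y-\phi'*y)\one_J,\qquad h=(v-v')\one_I.
\]
We must show that $\|h\|_2\le CE$. Apply Lemma~\ref{lem:grid} to the parts of $v$ and $v'$ on $I$ and on $J\setminus I$. This yields decompositions
\begin{equation}
\label{eq:dec}
v=a+b,\qquad v'=a'+b',\qquad h=a''+b'',
\end{equation}
in which $a,a',a''$ have Fourier transforms bounded by $4\tau$, and $b,b',b''$ have $\ell_2$-norms at most $4E$.

A second description of $h$ comes from commutativity. Since $I-K\subseteq J$, on $I$ we have
\[
\phi'*v-\phi*v'=\phi'*y-\phi*y=h.
\]
Consequently $h=f\one_I+q\one_I$, where
\[
f=\phi'*a-\phi*a',\qquad q=\phi'*b-\phi*b'.
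\]
Parseval's identity and the Cauchy--Schwarz inequality give
\[
\|f\|_2\le8E,\qquad \|\cF q\|_1\le8E^2/\tau.
\]

Let $g=\cF(q\one_I)$ and $\Omega=\{|g|>\tau\}$. By \eqref{eq:kolm},
\[
\mes\Omega\le\frac{CE^2}{\tau^2},\qquad
\int_{\Omega^c}|g|^2\le\int_0^\tau2u\,\mes\{|g|>u\}\,du\le CE^2.
\]
Off $\Omega$ we use $\cF h=\cF(f\one_I)+g$, and on $\Omega$ we use $\cF h=\cF a''+\cF b''$. Thus
\[
\|\cF h\|_{L^2(\Omega^c)}\le8E+CE,\qquad
\|\cF h\|_{L^2(\Omega)}\le4\tau\sqrt{\mes\Omega}+4E\le CE,
\]
which proves the claim. \qed

\subsection{Proof of Theorem~\ref{th:stat}}

We work on the event $E_o\le C\sigma R$ of Proposition~\ref{pr:abs}. There both $P(\phi^o)$ and $P(\phi)$ are at most $C\sigma^2\bar R^2$. By the definition of $P$ and Proposition~\ref{pr:stab},
\[
\|\phi\|_2+\|\phi^o\|_2\le\frac{C\bar R}{\sqrt{N\lambda}},\qquad \|(\phi^o-\phi)*y\|_I\le C\sigma\bar R.
\]
As $\|x-\phi^o*y\|_I\le E_o$, this proves \eqref{eq:l2}. For the pointwise bound, write
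\[
x-\phi*\phi*y=(x-\phi^o*x)+\phi^o*(x-\phi^o*y)+(\phi^o+\phi)*\big[(\phi^o-\phi)*y\big].
\]
Evaluate this at a point $t$ with $t-K\subseteq I$. By the Cauchy--Schwarz inequality, each of the last two terms is at most $C\sigma\bar R^2/\sqrt{N\lambda}$ in modulus. \qed

\subsection{Proof of Proposition~\ref{pr:pilot}}

\begin{lemma}
\label{lem:shr}
If $B$ has at most $N$ columns and $\|B-B_0\|\le\tau$, then
\[
\|\Shr(B)-B_0\|\le7\tau,\qquad \|\Shr(B)-B_0\|_\Fro\le3\|B_0\|_\Fro+2\tau.
\]
\end{lemma}

\begin{proof}
The map $\Shr$ replaces a singular value $\theta$ by $\theta\beta(u)$, where $u=\theta^2/(\theta^2+36\tau^2)$. The number $\beta(u)$ is the probability of at least $p$ successes in $2p$ trials with success probability $u$. Markov's inequality gives $1-\beta(u)\le2(1-u)$. Hence
\[
\theta(1-\beta(u))\le\frac{72\tau^2\theta}{\theta^2+36\tau^2}\le6\tau,
\]
and the first bound follows.

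If $\theta\le2\tau$, then $u\le1/10$, and a union bound gives $\beta(u)\le(4u)^p\le1/N$. If $\theta>2\tau$, then by Weyl's inequality $\theta$ is at most twice the corresponding singular value of $B_0$. So $\|\Shr(B)\|_\Fro\le2\|B_0\|_\Fro+2\tau$, which gives the second bound.
\end{proof}

\paragraph{Splitting the noise.}
Let $\xi'=(y'-x)\one_{[-n,n]}$. Define $b\in\ell_2(\Z)$ by soft-thresholding $\cF\xi'$ at level $\tau$:
\[
\cF b=(1-\tau/|\cF\xi'|)_+\,\cF\xi'.
\]
Put $z=x+b$, $X=T_D(z)$ and $Z=T_D(\xi'-b)$. Then $H=X+Z$, and $\|Z\|\le\tau$ by \eqref{eq:toep}. We write $X_J$ and $Z_J$ for the submatrices with rows in $J$.

The map $\xi'\mapsto b$ is nonexpansive in $\ell_2$. By \eqref{eq:tail} and Parseval's identity,
\[
\E\|b\|_2^2\le4\sigma^2\rho^2,\qquad
\E\|b-\phi^o*b\|_2^2\le4\sigma^2Ne^{-\lambda}(2+2\rho^2/N)\le16\sigma^2\rho^2.
\]
Apply \eqref{eq:conc} to $\|b\|_2$, $\|b-\phi^o*b\|_2$ and $\|\phi^o*\xi'\|_D$, whose Lipschitz constants in the standardized noise are at most $\sqrt2\sigma\kappa$. Using \eqref{eq:A}, we get with probability at least $1-\delta/2$
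\begin{equation}
\label{eq:event}
\|b\|_2+\|z-\phi^o*z\|_D+\|x-\phi^o*y'\|_D\le C\sigma R.
\end{equation}
This event depends only on $y'$. We now fix $y'$ in it.

\paragraph{The effective dimension.}
Since $\|HG_0^{-1/2}\|\le1$ and $\|G_0^{-1/2}\|\le1/\tau$, we have $\|XG_0^{-1/2}\|\le2$. We claim that
\begin{equation}
\label{eq:eff}
\nu:=\|X_JG_0^{-1/2}\|_\Fro\le C\bar R.
\end{equation}

In case (a), let $\Phi=(\phi^o_{t-t'})_{t\in J,\,t'\in D}$, so that $\|\Phi\|_\Fro\le\rho$. As $J-K\subseteq D$,
\[
X_J=\Phi X+T_J(z-\phi^o*z).
\]
By \eqref{eq:toep} and \eqref{eq:event}, $\nu\le2\rho+\sqrt N\|z-\phi^o*z\|_D/\tau\le CR$.

In case (b), the columns of $T_J(x)$ are restrictions of shifts of $x$, so this matrix has rank at most $s$. Let $\Pi$ be the orthogonal projector onto its range. Then $(\Id-\Pi)X_J=(\Id-\Pi)T_J(b)$, whence
\[
\nu\le\|\Pi X_JG_0^{-1/2}\|_\Fro+\|T_J(b)\|_\Fro/\tau\le2\sqrt s+CR.
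\]
This proves \eqref{eq:eff}.

\paragraph{Bounds on $\Gamma$.}
The singular value decomposition of $H$ shows that
\[
\|W_k\|\le1,\qquad \|L_kH\|\le1,\qquad \|L_k\|\le\frac1{2^{k+1}\tau},\qquad \|G_0^{1/2}W_k\|\le2^k\tau.
\]
In particular, $\|Z_JW_k\|\le\tau$ and $\|X_JW_k\|_\Fro\le2^k\tau\nu$. By Lemma~\ref{lem:shr}, the matrix $\Xi_k=\Shr(H_JW_k)-X_JW_k$ satisfies
\[
\|\Xi_k\|\le7\tau,\qquad \|\Xi_k\|_\Fro\le3\cdot2^k\tau\nu+2\tau.
\]
Identity \eqref{eq:scales} gives
\[
\Gamma=X_JL_0+\Gamma',\qquad \Gamma'=Z_JL_p+3\sum_{k=0}^{p-1}\Xi_kL_{k+1}.
\]
The factor $2^k$ in $\|\Xi_k\|_\Fro$ cancels against $\|L_{k+1}\|$, and $\|Z_JL_p\|_\Fro\le\sqrt N2^{-p}\le1$. Summing over $k$,
\[
\|\Gamma'\|\le C,\qquad \|\Gamma'H\|\le Cp\tau,\qquad \|\Gamma'\|_\Fro\le Cp(1+\nu).
\]
Since $\|G_0^{-1/2}H^\HH\|\le1$, we also have $\|X_JL_0\|\le2$ and $\|X_JL_0\|_\Fro\le\nu$. Finally, $L_0H=\Id-W_0$, so
\[
\Gamma H-H_J=-X_JW_0-Z_J+\Gamma'H,
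\]
where $\|X_JW_0\|\le2\|G_0^{1/2}W_0\|\le2\tau$. Altogether,
\begin{equation}
\label{eq:gamma}
\|\Gamma\|\le C,\qquad \|\Gamma H-H_J\|\le Cp\tau,\qquad \|\Gamma\|_\Fro\le Cp\bar R.
\end{equation}

\paragraph{The error of the pilot.}
On $D$, write $x=H\phi^o+e$ with $e=x-\phi^o*y'$, and let $\xi''=y''-x$. On $J$,
\[
\tilde x-x=(\Gamma H-H_J)\phi^o+(\Gamma e-e)+\Gamma\xi''.
\]
By \eqref{eq:event} and \eqref{eq:gamma}, the first two terms have norm at most $Cp\sigma R$. The noise $\xi''$ is independent of $y'$, and hence of $\Gamma$. So \eqref{eq:conc} gives, with conditional probability at least $1-\delta/2$,
\[
\|\Gamma\xi''\|_2\le2\sigma\|\Gamma\|_\Fro+2\sigma\|\Gamma\|\sqrt{\log(2/\delta)}\le Cp\,\sigma\bar R.
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{pr:dim}}

The bounds on $E_o$ and $P(\phi^o)$, and the proof of Theorem~\ref{th:stat}, do not depend on the dimension. It remains to prove Proposition~\ref{pr:stab}. Lemma~\ref{lem:grid} holds with $2^d$ in place of $2$, by taking a tensor power of the cutoff. It gives $v=a+b$ and $v'=a'+b'$ as in \eqref{eq:dec}, with constants depending on $d$. Define $f$ and $q$ as before. Then $v-v'=f+q$ on $[-2m,2m]^d$.

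Let $\chi$ be the $d$-th tensor power of $(m+1)^{-1}\one_{[0,m]}*\one_{[-2m,m]}$. It takes values in $[0,1]$, equals $1$ on $I$, and vanishes outside $[-2m,2m]^d$. The Cauchy--Schwarz inequality gives $\|\cF\chi\|_1\le2^d$. Now put $h=\chi\cdot(v-v')$, so that
\[
h=\chi f+\chi q=\chi\cdot(a-a')+\chi\cdot(b-b').
\]
Multiplication by $\chi$ increases $\|\cF(\cdot)\|_1$ and $\|\cF(\cdot)\|_\infty$ by a factor of at most $2^d$. So the last paragraph of the proof of Proposition~\ref{pr:stab} applies with $g=\cF(\chi q)$, and with Markov's inequality in place of \eqref{eq:kolm}. It yields $\|v-v'\|_I\le\|h\|_2\le C_dE$. \qed

\subsection{Proof of Proposition~\ref{pr:old}}

Let $s=\dim\cS$, $I=[0,n]$ and $\tilde\varphi=\tilde\phi*\tilde\phi$. By Theorem~\ref{th:fast}, $P(\tilde\phi)\le E^2$ and $\|x-\tilde\phi*y\|_I\le CE$, with $E=C\sigma\rho\sqrt\lambda$. Parseval's identity on the grid gives feasibility:
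\[
\sqrt{n+1}\,\|F_n\tilde\varphi\|_1=(n+1)\|\tilde\phi\|_2^2\le C\rho^2.
\]
Decompose $(y-\tilde\phi*y)\one_J=a+b$ as in \eqref{eq:dec}. Since $\|\cF\tilde\phi\|_\infty\le\sqrt N\|\tilde\phi\|_2\le C\rho$,
\begin{equation}
\label{eq:auto}
\|x-\tilde\varphi*y\|_I\le\|x-\tilde\phi*y\|_I+\|\tilde\phi*a\|_2+\|\tilde\phi*b\|_2\le C\rho E\le C\sigma r\sqrt\lambda.
\end{equation}
With probability at least $1-\delta$ we have $\|F_n\zeta\|_\infty\le C\sqrt\lambda$. Then $\Res_\infty(\tilde\varphi)\le C\sigma r\sqrt\lambda$, which proves the claim for the first program.

For the second program we follow the decomposition of \cite{OHJN16}. Let $\Pi$ be the orthogonal projector of $\C^I$ onto the restrictions of elements of $\cS$, and $\Pi^\perp=\Id-\Pi$. A feasible filter has the form $\varphi=\sum_{j=0}^nu_j\psi^j$, where $\|u\|_1\le\bar r$ and $\psi^j_t=e^{-2\pi ijt/(n+1)}/(n+1)$ on $[0,n]$. Its error $g=x-\varphi*y$ satisfies $\Pi^\perp g=-\sigma\Pi^\perp(\varphi*\zeta)$.

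Each quadratic form $\langle\Pi^\perp\zeta,\psi^j*\zeta\rangle_I$ has a matrix with Frobenius norm at most $1$ and trace at most $1+\sqrt s$ in modulus. By the Hanson--Wright inequality and a union bound, with probability at least $1-\delta$ all these forms are at most $C(\lambda+\sqrt s)$ in modulus. By \eqref{eq:conc}, $\|\Pi\zeta\|_2\le C(\sqrt s+\sqrt\lambda)$ with the same probability. Hence, for all feasible $\varphi$,
\[
|\langle\zeta,g\rangle_I|\le C(\sqrt s+\sqrt\lambda)\|g\|_I+C\sigma\bar r(\lambda+\sqrt s).
\]
Since $s\le r\lambda$, the quantity
\[
\Res_2^2(\varphi)-\sigma^2\|\zeta\|_I^2=\|g\|_I^2+2\sigma\operatorname{Re}\langle\zeta,g\rangle_I
\]
lies between $-C\sigma^2\bar r^2\lambda$ and $2\|g\|_I^2+C\sigma^2\bar r^2\lambda$. Use the lower bound for the exact minimizer, and the upper bound together with \eqref{eq:auto} for $\tilde\varphi$. \qed

\end{document}
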